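\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{{\rm E}}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\Po}{{\rm Po}}
\newcommand{\Bin}{{\rm Bin}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\W}{{\cal W}}

\title{A short proof of the high-order phase transition\\ in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lu and Peng on high-order components
of the random $r$-uniform hypergraph $H^r(n,p)$. Fix $1\le s<r$ and join two
$s$-sets whenever some edge contains both. Put $m=\binom rs-1$ and
$c=\binom n{r-s}p$, and fix $\epsilon>0$. If $mc<1-\epsilon$, then with high
probability every component has size $O(\ln n)$. If $mc>1+\epsilon$, then with
high probability one component has size $(z+o(1))\binom ns$, where
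$$z=1-\sum_{j=0}^\infty\frac{(mj+1)^{j-1}}{j!}c^je^{-c(mj+1)},$$
and all the others have size $O(\ln n)$. Earlier proofs control how a growing
component is spread over the vertex set. We replace this step by a sprinkling
inequality that holds for any two families of $s$-sets and depends only on
their sizes.
\end{abstract}

\section{Introduction}
In 1960, Erd\H{o}s and R\'enyi \cite{ER} discovered that the component
structure of a random graph changes abruptly when the average degree crosses
$1$. For a constant $c<1$, the graph $G(n,c/n)$ typically has only components
of logarithmic size. For $c>1$, one component holds a positive fraction of the
vertices and the rest remain logarithmic. Bollob\'as \cite{Bo} and
{\L}uczak \cite{Lu} described what happens between these two ranges.

The same picture has since been found in many other models. Examples include
random subgraphs of the cube \cite{AKS}, inhomogeneous random graphs
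\cite{BJR}, and random subgraphs of regular graphs with suitable expansion
\cite{DiK}. For random uniform hypergraphs, with components regarded as sets
of vertices, the transition was located by Schmidt-Pruzan and Shamir \cite{SS}
and examined more closely by Karo\'nski and {\L}uczak \cite{KL}.

A hypergraph also has components made of sets of vertices. Let $H$ be an
$r$-uniform hypergraph on $[n]$ and let $1\le s\le r-1$. Form a graph on
$\binom{[n]}s$ by joining two $s$-sets if they lie in a common edge of $H$.
The components of this graph are the {\em $s$-th-order components} of $H$;
from now on we simply call them components. The {\em size} of a component is
its number of $s$-sets, and a component of size $\Theta(n^s)$ is {\em giant}.
We consider the hypergraph $H^r(n,p)$, in which the $r$-subsets of $[n]$ are
edges independently with probability $p$. The threshold for a giant component
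in this model was suggested by Bollob\'as and Riordan \cite{BR2}.

All asymptotics are for $n\to\infty$ with $r$, $s$ and $\epsilon$ fixed, and
implied constants may depend on these three parameters. We write w.h.p.\ for
``with probability tending to $1$'', assume that $n$ is large, and set
$$m=\binom rs-1,\qquad N=\binom ns,\qquad M=\binom n{r-s},\qquad
p_0=\frac1{mM}.$$

Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Lu and Peng \cite{LP}]\label{main}
Fix $1\le s\le r-1$ and $\epsilon>0$. Let $p=c/M$, where $c$ may depend on $n$.
\begin{description}
\item[1. Subcritical phase:] If $p<(1-\epsilon)p_0$, then w.h.p.\ every
component of $H^r(n,p)$ has size $O(\ln n)$.
\item[2. Supercritical phase:] If $p>(1+\epsilon)p_0$, then w.h.p.\ $H^r(n,p)$
has a unique giant component and every other component has size $O(\ln n)$.
The giant component has size $(z+o(1))N$, where $z$ is the only positive root of
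\begin{equation}\label{eq:root}
1-x=e^{c((1-x)^m-1)}.
\end{equation}
Explicitly,
\begin{equation}\label{eq:series}
z=1-\sum_{j=0}^\infty\frac{(mj+1)^{j-1}}{j!}c^je^{-c(mj+1)}.
\end{equation}
\end{description}
\end{theorem}

The threshold was established independently by Cooley, Kang, and Person
\cite{CKP}. Cooley, Kang, and Koch \cite{CKK1} found the size of the largest
component when $p=(1+\epsilon)p_0$ and $\epsilon\to0$ sufficiently slowly, a
range that we do not treat, and they later shortened their proof \cite{CKK2}.
Their bound on the other components is $o(\epsilon n^s)$. Recently Dhara and
Kang \cite{DhK}, working in a more general model of random complexes, obtained
the size of the giant component for $r=3$, $s=2$ and constant $c$, with the
bound $o(n^2)$ on the other components.

For $s\ge2$, all these proofs explore a component well beyond the point where
it starts to reuse vertices. They must then control how many of the discovered
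$s$-sets contain a given smaller set. This is the role of the analysis of jumps
in \cite{LP}, the bounded degree lemma in \cite{CKP}, the smooth boundary lemma
in \cite{CKK1}, and the degree bounds for generations in \cite{CKK2}. We need no
such control, because we only estimate explorations of size at most $\sqrt n$.
Larger components are merged by Lemma~\ref{l:sprinkle}, which says that
$H^r(n,\eta p_0)$ connects {\em any} two families $\A,\B$ of $s$-sets, except
with probability $\exp(-\Omega(\eta^s|\A||\B|/N))$. Up to the constant in the
exponent, this is the estimate one has for edges between two vertex sets in
$G(N,\eta^s/N)$. We have not found this inequality in the literature.

The rest of the argument is assembled from known ideas. Sprinkling goes back to
\cite{ER}, and the union bound over splittings of the large components to
Ajtai, Koml\'os, and Szemer\'edi \cite{AKS}. Bollob\'as and Riordan \cite{BR1}
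sprinkle in several rounds for the related problem of clique percolation. We
count queries as Krivelevich and Sudakov do in \cite{KS}; our subcritical proof
is essentially the one in \cite{CKP,CKK1}, and the queries that we call clean
are used in \cite{LP,CKP}. The use of a gap in the component sizes to bound the
second largest component comes from \cite{Bo,Lu}, and Diskin and Krivelevich
\cite{DiK} combine such a gap with sprinkling. We finish this step by a short
deletion argument.

Section~2 collects the standard facts that we use. Theorem~\ref{main} is proved
in Section~3, apart from formula \eqref{eq:series}, which is derived in
Section~4.

\section{The Galton--Watson branching process}
Let $Z_1,Z_2,\ldots$ be independent random variables such that each $Z_i/m$ has
the Poisson distribution $\Po(c)$. The total population of the Galton--Watson
process with this offspring distribution is
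\begin{equation}\label{eq:T}
T=\min\{t\ge1\colon Z_1+\cdots+Z_t=t-1\},
\end{equation}
where $\min\emptyset=\infty$. Define $z=z(c)=\Pr(T=\infty)$.

\begin{lemma}\label{l:gw}
For $c>1/m$, the number $z(c)$ is the only positive root of \eqref{eq:root}.
It is continuous in $c$ and tends to $1$ as $c\to\infty$.
\end{lemma}
\begin{proof}
The offspring distribution has mean $mc>1$ and generating function
$f(x)=e^{c(x^m-1)}$. By the extinction theorem \cite[Section I.5]{AN}, $1-z$ is
the only fixed point of $f$ in $[0,1)$. Since $f>0$, there is no negative fixed
point. This gives the first assertion. By strict convexity, $f(x)-x$ is
positive on $[0,1-z)$ and negative on $(1-z,1)$. For each fixed $x\in[0,1)$,
the value $f(x)$ is continuous in $c$ and tends to $0$ as $c\to\infty$. The
second assertion follows.
\end{proof}

We also use Chernoff's inequality and a special case of the Efron--Stein
inequality.

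\begin{theorem}[{\cite[Theorem 2.1]{JLR}}]\label{t:chernoff}
If $X$ is binomial with mean $\mu$ and $u>0$, then
$$\Pr(X\ge\mu+u)\le e^{-u^2/(2(\mu+u/3))}\quad\mbox{and}\quad
\Pr(X\le\mu-u)\le e^{-u^2/(2\mu)}.$$
\end{theorem}

\begin{theorem}[\cite{ES,St}]\label{t:es}
Let $X$ be a function of $k$ independent Bernoulli variables with mean $p$. If
changing one variable changes $X$ by at most $\Delta$, then
$\Var(X)\le kp\Delta^2$.
\end{theorem}

\section{Proof of the main theorem}
We may assume that $\epsilon\le1$. Put
$$\gamma=\frac{\epsilon^2}{18m}\qquad\mbox{and}\qquad
L=\left\lceil\frac{s+1}{\gamma}\ln n\right\rceil,$$
so that $Ne^{-\gamma L}\le1/n$. A component is {\em small} if its size is at
most $L$, and {\em large} otherwise.

\subsection{The exploration process}
The following procedure lists the component $C(S)$ of a given $s$-set $S$.

\begin{tabbing}
mm\=mm\=mm\=\kill
{\bf Algorithm} Exploration from $S$:\\
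\>Start a list with $S_1=S$.\\
\>{\bf for} $i=1,2,\ldots$, as long as the list has an $i$-th member $S_i$
\quad (step $i$)\\
\>\>{\bf for each} $r$-set $F\supset S_i$ not queried before, one at a time\\
\>\>\>Query whether $F$ is an edge.\\
\>\>\>If it is, append all unlisted $s$-subsets of $F$ to the list.
\end{tabbing}

A step makes at most $M$ queries, and a successful query appends at most $m$
sets. Call the query of $F$ {\em clean} if $F$ contains exactly one listed
$s$-set at that moment. A successful clean query appends exactly $m$ sets.

No $r$-set is queried twice, so the answers are independent trials with success
probability $p$. The same holds for the answers to the clean queries alone,
since cleanness is determined by the earlier answers. We extend both sequences
by further independent trials after the algorithm stops.

\begin{lemma}\label{l:tail}
Let $S$ be an $s$-set and $t$ a positive integer.
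\begin{enumerate}
\item If $p\le(1-\epsilon)p_0$, then $\Pr(|C(S)|>t)\le e^{-\gamma t}$.
\item If $p\ge(1+\epsilon)p_0$ and $t\le\sqrt n$, then
$\Pr(|C(S)|=t)\le e^{-\gamma t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|C(S)|>t$, then the first $t$ steps append at least $t$ sets. Hence at
least $t/m$ of the first $tM$ trials succeed. In the first case the expected
number of successes is at most $(1-\epsilon)t/m$, so Theorem~\ref{t:chernoff}
bounds the probability by $e^{-\epsilon^2t/(2m)}\le e^{-\gamma t}$.

For the second case, let $M'=\binom{n-st}{r-s}$. Then $M'=(1-o(1))M$ uniformly
for $t\le\sqrt n$. Suppose that $|C(S)|=t$. The members of $C(S)$ cover at most
$st$ vertices. Adding $r-s$ uncovered vertices to a member of $C(S)$ gives an
$r$-set that contains no other member, and this $r$-set receives a clean query.
So there are at least $tM'$ clean queries, and at most $(t-1)/m$ of them
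succeed. Therefore
$$\Pr(|C(S)|=t)\le\Pr\big(\Bin(tM',p)\le t/m\big).$$
This binomial variable has mean $\mu\ge(1+\epsilon/2)t/m$, so
$\mu-t/m\ge\epsilon\mu/3$. Theorem~\ref{t:chernoff} gives the bound
$e^{-\epsilon^2\mu/18}\le e^{-\gamma t}$.
\end{proof}

\begin{lemma}\label{l:local}
If $c>0$ and $t\ge1$ are fixed and $p=c/M$, then $\Pr(|C(S)|=t)\to\Pr(T=t)$.
\end{lemma}
\begin{proof}
Let $Y_i$ be the number of sets appended in step $i$. Then $|C(S)|$ is obtained
from the $Y_i$ by the rule \eqref{eq:T}, and only finitely many sequences
$(Y_1,\ldots,Y_t)$ give the value $t$. It is therefore enough to show that the
conditional distribution of $Y_i/m$ tends to $\Po(c)$, uniformly over the
histories in which step $i$ begins with at most $t$ listed sets.

Let $U$ be the union of these sets, so $|U|\le st$. There are $(1-o(1))M$
$r$-sets $F$ with $F\cap U=S_i$, and none of them has been queried. The number
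of edges among them thus tends in distribution to $\Po(c)$. The expected number
of pairs of these edges that share a vertex outside $S_i$ is
$O(n^{2(r-s)-1}p^2)=o(1)$. So w.h.p.\ each of these edges appends exactly $m$
sets. Step $i$ makes only $o(M)$ other queries, and w.h.p.\ they all fail.
\end{proof}

\subsection{Subcritical phase}
\begin{proof}[Proof of Theorem \ref{main} (part I)]
By Lemma~\ref{l:tail} and a union bound over $S$, a large component exists with
probability at most $Ne^{-\gamma L}\le1/n$.
\end{proof}

\subsection{Supercritical phase}
We first count the $s$-sets in large components. After that, it remains to show
that there is only one large component.

\begin{lemma}\label{l:count}
Let $p=c/M\ge(1+\epsilon)p_0$. Then w.h.p.\ every large component of $H^r(n,p)$
has size greater than $\sqrt n$, and the large components contain
$(z(c)+o(1))N$ $s$-sets in total.
\end{lemma}
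\begin{proof}
By Lemma~\ref{l:tail}, a component with size in $(L,\sqrt n\,]$ exists with
probability at most $N\sum_{t>L}e^{-\gamma t}=O(1/n)$.

Let $X$ be the number of $s$-sets in large components, and suppose first that
$c$ is constant. By Lemma~\ref{l:local} and dominated convergence, with the
bound $e^{-\gamma t}$ from Lemma~\ref{l:tail},
$$1-\frac{\E(X)}N=\sum_{t\le L}\Pr(|C(S)|=t)\longrightarrow
\sum_{t=1}^\infty\Pr(T=t)=1-z.$$
Adding an edge merges at most $m+1$ components, so it changes $X$ by at most
$(m+1)L$. Theorem~\ref{t:es} gives
$$\Var(X)\le\binom nrp\,(m+1)^2L^2=O(N\ln^2n)=o(N^2),$$
and Chebyshev's inequality shows that $X/N\to z$ in probability.

Now let $c$ depend on $n$, and fix $\delta>0$. By Lemma~\ref{l:gw}, there are
constants $(1+\epsilon)/m=c_1<\cdots<c_k$ such that $z$ varies by less than
$\delta$ on each $[c_i,c_{i+1}]$ and exceeds $1-\delta$ on $[c_k,\infty)$.
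Adding edges cannot decrease $X$, and $X\le N$. Comparison with the constant
cases $c_1,\ldots,c_k$ shows that w.h.p.\ $|X/N-z(c)|<2\delta$.
\end{proof}

The next lemma is the key step. Any $s$-set can be turned into any other by at
most $s$ exchanges of a single vertex. We use one round of sprinkling for each
exchange.

\begin{lemma}\label{l:sprinkle}
Let $\alpha=1/(8sm^2(m+1))$, let $0<\eta\le1$, and let $q\ge\eta p_0$. For any
families $\A,\B\subseteq\binom{[n]}s$, the probability that no component of
$H^r(n,q)$ meets both $\A$ and $\B$ is at most
$$\exp\big(-(\alpha\eta/n)^s\,|\A|\,|\B|\big).$$
\end{lemma}
\begin{proof}
Put $\lambda=\alpha\eta/n$. The {\em distance} between two $s$-sets $S$ and
$S'$ is $|S\setminus S'|$. There are $1+s(n-s)\le sn$ sets within distance $1$
of a given set, and hence at most $(sn)^i$ within distance $i$. Note that
$4\lambda sn\le1$.

In one {\em round} we toss a coin for every pair $(F,S)$, where $F$ is an
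$r$-set and $S$ is an $s$-subset of $F$. The coins are independent and succeed
with probability $\theta=\eta p_0/(s(m+1))$. Perform $s$ independent rounds,
and declare $F$ an edge if any of its $s(m+1)$ coins succeeds. The edges appear
independently, each with the same probability, which is at most $q$. So it
suffices to prove the bound for this hypergraph.

A round enlarges a family $\A$ to a family $\A'$ as follows: add $S$ whenever a
coin $(F,S)$ of this round succeeds for some $F$ containing a member of $\A$.
Every member of $\A'$ lies in the same component as some member of $\A$.
Different sets $S$ use different coins, so the events $S\in\A'$ are
independent.

Let $a(S)$ be the number of members of $\A$ within distance $1$ of $S$. Then
$4\lambda a(S)\le1$, and we claim that
\begin{equation}\label{eq:one}
\Pr(S\in\A')\ge2\lambda a(S).
\end{equation}
This is clear for $S\in\A$. For $S\notin\A$, each of the $a(S)$ members lies
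together with $S$ in $\binom{n-s-1}{r-s-1}\ge M/(2n)$ $r$-sets, and each
$r$-set is counted at most $m$ times. Hence at least $a(S)M/(2mn)$ coins can
add $S$. Since $\theta M/(2mn)=4\lambda$, they all fail with probability at
most $e^{-4\lambda a(S)}$. Now \eqref{eq:one} follows from the inequality
$1-e^{-x}\ge x/2$ for $0\le x\le1$.

Fix $\B$, and let $\pi_i(\A)$ be the number of pairs in $\A\times\B$ at
distance at most $i$. Since $\pi_s(\A)=|\A||\B|$, the lemma is the case $i=s$
of the following claim.

\medskip\noindent
{\bf Claim:} For every $\A$ and $0\le i\le s$, the family obtained from $\A$ by
$i$ successive rounds is disjoint from $\B$ with probability at most
$\exp(-\lambda^i\pi_i(\A))$.

\medskip\noindent
{\it Proof of the Claim:} We use induction on $i$. For $i=0$, either
$\pi_0(\A)=0$ and the bound is $1$, or $\A$ meets $\B$ and the probability is
$0$. Let $i\ge1$, and let $b(S)$ be the number of members of $\B$ within
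distance $i-1$ of $S$. Then $\lambda^{i-1}b(S)\le(\lambda sn)^{i-1}\le1$.
Expose the first round, and apply the induction hypothesis to $\A'$ and the
remaining rounds. The probability in question is at most
\begin{align*}
\E\exp\Big(-\lambda^{i-1}\sum_{S\in\A'}b(S)\Big)
&=\prod_S\Big(1-\Pr(S\in\A')\big(1-e^{-\lambda^{i-1}b(S)}\big)\Big)\\
&\le\exp\Big(-\lambda^i\sum_Sa(S)b(S)\Big),
\end{align*}
where we used independence, \eqref{eq:one}, and $1-e^{-x}\ge x/2$ again. For
each pair $(S',S'')\in\A\times\B$ at distance at most $i$, some $S$ is within
distance $1$ of $S'$ and within distance $i-1$ of $S''$. Thus
$\sum_Sa(S)b(S)\ge\pi_i(\A)$, which proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (part II)]
After halving $\epsilon$, we may assume that $p\ge(1+2\epsilon)p_0$. Set
$$\eta=\frac1{4L},\qquad p_1=(1-\eta)p,\qquad p_2=\frac{p-p_1}{1-p_1}.$$
Then $p_1\ge(1+\epsilon)p_0$ and $p_2\ge\eta p_0$. Let $H_1=H^r(n,p_1)$ and
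$H_2=H^r(n,p_2)$ be independent. Their union $H$ is distributed as $H^r(n,p)$.
Let $\W$ be the union of the large components of $H_1$, and let $\cal E$ be the
event that $\W$ meets more than one component of $H$.

We first show that $\Pr({\cal E})=o(1)$. By Lemmas~\ref{l:gw} and
\ref{l:count}, there is a constant $\delta>0$ such that w.h.p.\
$|\W|\ge2\delta N$ and every large component of $H_1$ has size greater than
$\sqrt n$. Condition on such an $H_1$. If $\cal E$ occurs, then $\W$ splits
into two nonempty unions $\A$ and $\B$ of components of $H_1$, with
$|\A|\le|\B|$, such that no component of $H_2$ meets both. There are at most
$N^j$ splittings in which $\A$ consists of $j$ components, and for each of them
$|\A||\B|\ge j\sqrt n\cdot\delta N$. Lemma~\ref{l:sprinkle} bounds the
conditional probability of $\cal E$ by
$$\sum_{j\ge1}\Big(N\exp\big(-(\alpha\eta/n)^s\sqrt n\,\delta N\big)\Big)^j
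=\sum_{j\ge1}\Big(Ne^{-\Omega(\sqrt n/\ln^sn)}\Big)^j=o(1).$$

Next we condition on $H$ instead, and suppose that it has two large components.
In each of them, start from one $s$-set and repeatedly choose an edge that
contains both an $s$-set already reached and a new one. At most $L$ edges
suffice to reach more than $L$ sets. Given $H$, each of its edges is missing
from $H_1$ with probability $1-p_1/p=\eta$. So with probability at least
$1-2L\eta=1/2$, all the chosen edges belong to $H_1$. In that case both
components of $H$ meet $\W$, and $\cal E$ occurs. Consequently
$$\Pr(H\mbox{ has at least two large components})\le2\Pr({\cal E})=o(1).$$

By Lemma~\ref{l:count}, w.h.p.\ the large components of $H$ contain
$(z+o(1))N$ $s$-sets. By Lemma~\ref{l:gw}, $z$ is the only positive root of
\eqref{eq:root} and is bounded away from $0$. So w.h.p.\ $H$ has exactly one
large component, it is giant and has size $(z+o(1))N$, and every other
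component has size at most $L=O(\ln n)$.
\end{proof}

\section{The explicit formula for the size of the giant component}
Lu and Peng obtain \eqref{eq:series} from an enumeration of hypertrees. It also
follows at once from the classical formula for the total population of a
branching process.

\begin{theorem}[Dwass \cite{Dw}]\label{t:dwass}
Let $Z_1,Z_2,\ldots$ be independent and identically distributed on the
nonnegative integers, and define $T$ by \eqref{eq:T}. Then, for every $t\ge1$,
$$\Pr(T=t)=\frac1t\,\Pr(Z_1+\cdots+Z_t=t-1).$$
\end{theorem}

In our case $(Z_1+\cdots+Z_t)/m$ has the distribution $\Po(ct)$. The finite
values of $T$ are therefore the numbers $mj+1$ with $j\ge0$, and
$$\Pr(T=mj+1)=\frac{e^{-c(mj+1)}}{mj+1}\cdot\frac{(c(mj+1))^j}{j!}
=\frac{(mj+1)^{j-1}}{j!}c^je^{-c(mj+1)}.$$
These probabilities sum to $\Pr(T<\infty)=1-z$. This is \eqref{eq:series}, and
the proof of Theorem~\ref{main} is complete.

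\end{document}
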